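\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\tbrho}{\widetilde{\bm{\rho}}}
\newcommand{\us}{\underline{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
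\newcommand{\bX}{\mathbf{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\trans}{^{\top}}
\newcommand{\tod}{\xrightarrow{\;d\;}}

\begin{document}

\title{Large dimensional Spearman's rank correlation matrices:\\
A short proof of the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Wang proved central limit theorems for the linear spectral statistics
of Spearman's correlation matrix, its Gram matrix and Hoeffding's improved
version, when the dimension is proportional to the sample size. We give a short,
self-contained proof of all three. One exact resolvent identity yields the
Gaussian limit together with its mean and covariance. No bound on the extreme
eigenvalues is needed as an input, because their location follows from the
limit theorem for a cutoff function. The improved matrix is reduced to an affine
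function of the classical one.
\end{abstract}

\section{Introduction}

Many procedures of multivariate analysis depend on the data only through the
eigenvalues of a covariance or correlation matrix. Random matrix theory (RMT)
describes these eigenvalues when the dimension $p$ grows with the sample size $n$,
\begin{equation}\label{regime}
n\to\infty,\qquad y_n=p/n\to y\in(0,\infty).
\end{equation}
For sample covariance matrices, \citet{mp} found the limiting spectral
distribution, and \citet{bs04} proved the central limit theorem (CLT) for linear
spectral statistics (LSS) with analytic test functions. Extensions and other
proofs were given by \citet{pz}, \citet{lp}, \citet{sh} and \citet{ny}.

Rank correlations are attractive because they require no moments of the data. For
Spearman's matrix, \citet{bz} obtained the limiting spectral distribution, and
\citet{blpz} obtained the CLT for polynomials by a cumulant method. \citet{cw}
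reached analytic test functions and also treated the improved matrix of
\citet{hoe}. Their proof consists of a martingale CLT, a tightness argument on a
truncated contour and a separate computation of the mean, with long steps
imported from \citet{bs04} and \citet{pz}. It also uses the rigidity of the
extreme eigenvalues of Spearman's and Kendall's matrices \citep{baoS,baoK}, which
rests on local laws. The recent general CLT of \citet{yz}, for vectors with
dependent coordinates, also goes through contours and martingales, and it takes
the confinement of the spectrum as a hypothesis.

In this paper we prove the three theorems of \citet{cw} without any of these
ingredients. From RMT we use only the formula for the Mar\v{c}enko--Pastur law.
The simplifications are the following.
\begin{enumerate}
\item The Stieltjes transform satisfies an exact identity, \eqref{key} below,
whose stability is a one-line positivity argument. Tested against $1$, it gives
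the a priori bound. Tested against $e^{i\tau Y}$, where $Y$ is the statistic, it
gives the differential equation of a Gaussian characteristic function, with the
mean and the variance already in it.
\item The identity is used only off the real axis, where resolvents are bounded.
The CLT for a cutoff function then shows that there are no outlying eigenvalues.
\item The covariance of two quadratic forms in a rank vector is found by
symmetry. Centering removes one of its three terms, and a second is negligible.
The constants $-6/5$ and $-4/5$ of \citet{cw} are never needed.
\item Up to a negligible error, the improved matrix is an affine function of the
classical one. Its CLT then follows from Taylor's formula.
\end{enumerate}

The general methods are not ours. Deriving a differential equation for the
characteristic function goes back to \citet{tik}, and it was used for LSS by
\citet{lp} and \citet{sh}. The closest proof is that of \citet{glpp}, who treat
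sums of independent rank one matrices in this way and whose variance bound we
adapt. They center the statistic at its expectation and assume that the vectors
have the fourth moments of a sign-symmetric law, which rank vectors do not.
\citet{gr} added the mean and the convergence of the support for such models,
following Bai and Silverstein. The Helffer--Sj\"ostrand formula was applied to
LSS of covariance matrices by \citet{ny}. Excluding outliers by means of smooth
test functions is the idea of \citet{ht} and \citet{schultz}. The closeness of
Kendall's and Spearman's coefficients is due to \citet{dan}.

Section~\ref{sec:pre} collects standard facts and Section~\ref{sec:main} states
the theorems. Section~\ref{sec:app} evaluates the limit for the log-determinant,
and Section~\ref{sec:dis} comments on the scope of the argument. The proofs are
in Section~\ref{sec:proof}, with two elementary lemmas on ranks in the Appendix.

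\section{Preliminary result in RMT}\label{sec:pre}

We write $F^{\bA}$ for the empirical distribution of the eigenvalues of $\bA$,
and $\|\bA\|$, $\|\bA\|_F$ for its spectral and Frobenius norms. For a random
variable, $\|\xi\|_r=(\E|\xi|^r)^{1/r}$.

Let $t(z)=\int(x-z)^{-1}d\nu(x)$ be the Stieltjes transform of a finite positive
measure on $[0,\infty)$. Since $\Im(zt(z))=\Im z\int x|x-z|^{-2}d\nu(x)$,
\begin{equation}\label{pos}
|z(1+t(z))|\ge|\Im z|.
\end{equation}

The Mar\v{c}enko--Pastur law $F_c$ has a density on
$S_c=[(1-\sqrt c)^2,(1+\sqrt c)^2]$ and an atom of mass $(1-1/c)_+$ at the origin.
Its companion $\underline F_c=cF_c+(1-c)\delta_0$ is the image of $F_{1/c}$ under
$x\mapsto cx$. Their Stieltjes transforms $s$ and $\us$ satisfy
\begin{equation}\label{mp}
\us=cs-\frac{1-c}{z},\qquad z\us^2+(z+1-c)\us+1=0 .
\end{equation}
Put $h=\us/(1+\us)$ and $b=-z\us$. Rearranging \eqref{mp} gives
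\begin{equation}\label{hb}
z=1+c-\frac1h-ch,\qquad b=\frac1{1+cs}=1-ch,\qquad bs=1+zs=h .
\end{equation}
The first equation is quadratic in $h$. Its roots have product $1/c$, and they
have equal modulus only for $z\in S_c$. As $h$ vanishes at infinity, it is the
smaller root. So $h$ is analytic on $\mC\setminus S_c$, with $|h|<c^{-1/2}$.
Taking differences in \eqref{hb}, with $s=h/(1-ch)$, we get
\begin{equation}\label{dd}
b(z)b(w)\frac{s(z)-s(w)}{z-w}=\frac{h(z)-h(w)}{z-w}=\frac{h(z)h(w)}{1-ch(z)h(w)},
\qquad b^2s'=h'=\frac{h^2}{1-ch^2}.
\end{equation}

We use four textbook tools.
\begin{enumerate}
\item[(T1)] \emph{Efron--Stein inequality} \citep[Theorem 3.1]{blm}. If $\xi$ is a
square integrable function of independent variables and $\xi_j$ does not depend
on the $j$th of them, then $\E|\xi-\E\xi|^2\le\sum_j\E|\xi-\xi_j|^2$.
\item[(T2)] \emph{Quadratic forms} \citep[Lemma B.26]{bs10}. If $\bu$ has
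independent real entries with mean $0$ and variance $1$, bounded by $\sqrt3$, then
$\|\bu\trans\bA\bu-\tr\bA\|_4\le C\|\bA\|_F$ for every complex matrix $\bA$.
\item[(T3)] \emph{Hoffman--Wielandt inequality} \citep{hw}. The ordered eigenvalues
of real symmetric matrices satisfy
$\sum_i(\lambda_i(\bA)-\lambda_i(\bB))^2\le\|\bA-\bB\|_F^2$.
\item[(T4)] \emph{Helffer--Sj\"ostrand formula} \citep[Chapter 8]{ds}. With
$\bar\partial=\partial/\partial\bar z$ and $d^2z$ the area element,
\[
\varphi(x)=\frac1\pi\int\frac{\bar\partial\varphi(z)}{x-z}\,d^2z,
\qquad \varphi\in C_c^\infty(\mC).
\]
Let $S\subset\mR$ be a compact interval and $U\supset S$ an open rectangle
symmetric about $\mR$. There is a \emph{cutoff} $\chi\in C_c^\infty(U)$ such that
$\chi=1$ on a complex neighborhood of $S$, $0\le\chi\le1$ on $\mR$,
$\chi(\bar z)=\overline{\chi(z)}$, and $|\bar\partial\chi(z)|\le C_k|\Im z|^k$ for
every $k$. One takes
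$\chi(x+iv)=\sum_{k\ge0}\chi_0^{(k)}(x)(iv)^k\theta(L_kv)/k!$, where $\chi_0$ and
$\theta$ are real bump functions equal to $1$ near $S$ and near $0$ respectively,
$\theta$ is even, and $L_k$ grows fast enough.
\end{enumerate}

\section{Main result}\label{sec:main}

Throughout, \eqref{regime} holds and $y_0=1/y$. The observations
$\bX_1,\dots,\bX_n\in\mR^p$ are i.i.d., and their coordinates are independent with
continuous distribution functions. Let $r_{ij}$ be the rank of $X_{ij}$ among
$X_{1j},\dots,X_{nj}$, and put
\[
\bs_j=\sqrt{\frac{12}{n^2-1}}\Big(r_{ij}-\frac{n+1}2\Big)_{i=1}^n,
\qquad \bP=\bI_n-\frac1n\one\one\trans .
\]
The vectors $\bs_1,\dots,\bs_p$ are i.i.d., and each is a uniformly random
permutation of a fixed vector. They satisfy $\one\trans\bs_j=0$,
$\|\bs_j\|^2=n$ and $\E\bs_j\bs_j\trans=\frac n{n-1}\bP$.

The three theorems below are those of \citet{cw}. In their statements $\us$ has
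parameter $c=y_0$. Test functions are real valued on $\mR$. Contours are
positively oriented and run close to the interval they surround.

\subsection{Gram matrix}

Define
\[
\bg_n=\frac1p\sum_{j=1}^p\bs_j\bs_j\trans,\qquad G_n=n\big(F^{\bg_n}-F_{n/p}\big).
\]
With $D=(1+\us)^2-y_0\us^2$, let
\begin{align*}
\mu(z)&=\frac{y_0\us^3(1+\us)}{D^2}-\frac{2y_0\us^3}{D(1+\us)}+\frac{\us^3}{D},\\
\sigma(z,w)&=\frac{2\us'(z)\us'(w)}{(\us(z)-\us(w))^2}-\frac2{(z-w)^2}
-\frac{2y_0\us'(z)\us'(w)}{(1+\us(z))^2(1+\us(w))^2}.
\end{align*}

\begin{thm}\label{thm1}
Let $f_1,\dots,f_k$ be analytic on an open interval containing
$[I(y_0<1)(1-\sqrt{y_0})^2,(1+\sqrt{y_0})^2]$, and let $\CC$ surround the latter
interval. Then $(\int f_l\,dG_n)_{l\le k}$ converges in distribution to a Gaussian
vector $(G_{f_l})_{l\le k}$ with
\begin{align*}
\E G_f&=-\frac1{2\pi i}\oint_\CC f(z)\mu(z)\,dz+I(y_0<1)f(0),\\
\cov(G_f,G_g)&=-\frac1{4\pi^2}\oint_\CC\oint_\CC f(z)g(w)\sigma(z,w)\,dz\,dw .
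\end{align*}
\end{thm}

\begin{remark}\label{rem:h}
In terms of $h$, and with $c=y_0$,
\begin{equation}\label{musigma}
\mu=h'\Big(\frac{ch}{1-ch^2}-2ch+\frac h{1-h}\Big),\qquad
\sigma(z,w)=2ch'(z)h'(w)\Big(\frac1{(1-ch(z)h(w))^2}-1\Big).
\end{equation}
The first formula follows from $h'=\us'/(1+\us)^2=\us^2/D$. For the second, the
first two terms of $\sigma$ equal
$2\partial_z\partial_w\log\frac{\us(z)-\us(w)}{z-w}$, which is
$-2\partial_z\partial_w\log(1-ch(z)h(w))$ by $\us=h/(1-h)$ and \eqref{dd}.

Hence $\mu$ and $\sigma(\cdot,w)$ are $O(z^{-3})$ at infinity and analytic off
$S_{y_0}$, with one exception. If $y_0<1$, then $h(0)=1$, and $\mu$ has a simple
pole at the origin with residue $-1$.
\end{remark}

\begin{remark}
The term $f(0)$ is not displayed in the arXiv version of \citet{cw}. By
Remark~\ref{rem:h}, it is what their contour integral gains when the contour also
surrounds the origin. It comes from the eigenvalue $\bg_n\one=0$ and cannot be
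dropped. For $f\equiv1$ and $y_0<1$ the statistic is zero, whereas
$-\frac1{2\pi i}\oint_\CC\mu=-1$.
\end{remark}

\subsection{Spearman's rank correlation matrix}

Spearman's matrix is $\brho_n=(\bs_j\trans\bs_k/n)_{j,k\le p}$. Its nonzero
eigenvalues are those of $y_n\bg_n$. Therefore
$G_n=p(F^{\brho_n/y_n}-\underline F_{n/p})$, and
\begin{equation}\label{T}
T(f):=p\int f\,d\big(F^{\brho_n}-F_{y_n}\big)=\int f(y_nx)\,dG_n(x).
\end{equation}

\begin{thm}\label{thm2}
Let $f_1,\dots,f_k$ be analytic on an open interval containing
\begin{equation}\label{supp2}
\big[I(y<1)(1-\sqrt y)^2,\ (1+\sqrt y)^2\big],
\end{equation}
and let $\CC'$ surround the image of \eqref{supp2} under $x\mapsto x/y$. Then
$(T(f_l))_{l\le k}$ converges in distribution to a Gaussian vector
$(Z_{f_l})_{l\le k}$ with
\[
\E Z_f=-\frac1{2\pi i}\oint_{\CC'}f(yz)\mu(z)\,dz,\qquad
\cov(Z_f,Z_g)=-\frac1{4\pi^2}\oint_{\CC'}\oint_{\CC'}f(yz)g(yw)\sigma(z,w)\,dz\,dw .
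\]
\end{thm}

\subsection{Improved Spearman's correlation matrix}

Let $\bA_{ij}=\sign(\bX_i-\bX_j)$, taken coordinatewise, and let $\sum^*$ run over
distinct indices. Kendall's matrix and Hoeffding's improved matrix are
\[
\bK_n=\frac1{n(n-1)}\sum_{i,j}^*\bA_{ij}\bA_{ij}\trans,\qquad
\tbrho_n=\frac3{n(n-1)(n-2)}\sum_{i,j,k}^*\bA_{ij}\bA_{ik}\trans .
\]
The $i$th vector of centered ranks is $\frac12\sum_{j\ne i}\bA_{ij}$. Expanding
$\brho_n$ accordingly gives Hoeffding's identity
\begin{equation}\label{hoeff}
(n+1)\brho_n=3\bK_n+(n-2)\tbrho_n .
\end{equation}
Define $\widetilde T(f)$ like $T(f)$, with $\tbrho_n$ in place of $\brho_n$, and
put $\widetilde\mu=\us^3(2+\us)/D$.

\begin{thm}\label{thm3}
In the setting of Theorem~\ref{thm2}, $(\widetilde T(f_l))_{l\le k}$ converges in
distribution to a Gaussian vector with the same covariance and with means
$-\frac1{2\pi i}\oint_{\CC'}f_l(yz)(\mu(z)+\widetilde\mu(z))\,dz$.
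\end{thm}

\section{Application}\label{sec:app}

Let $y<1$. The substitution $v=h/\sqrt y$ gives $yz=(1-\sqrt y\,v)(1-\sqrt y/v)$,
and it turns $\CC'$ into a clockwise loop just inside the unit circle. Write
$f(yz)=a_0+\sum_{k\ge1}a_k(v^k+v^{-k})$. Expanding \eqref{musigma} in powers of $v$
yields
\[
\E Z_f=\sum_{k\ge1}a_{2k}-2a_2+\sum_{k\ge2}y^{k/2}a_k,\qquad
\operatorname{var}Z_f=2\sum_{k\ge2}ka_k^2 .
\]
For $f=\log$ we have $a_k=-y^{k/2}/k$ and
$p\int\log x\,dF_{y_n}=(p-n)\log(1-y_n)-p$. Thus
\[
\log\det\brho_n+(n-p)\log(1-y_n)+p\tod
N\Big(\tfrac32\log(1-y)+2y,\ -2\log(1-y)-2y\Big).
\]
By Lemma~\ref{lem:shift} below, passing to $\tbrho_n$ shifts the mean by
$y\int(1-1/x)\,dF_y=-y^2/(1-y)$. These are the null distributions of the
log-determinant tests of independence in \citet{cw}.

\section{Discussion}\label{sec:dis}

The proof of Theorems~\ref{thm1} and~\ref{thm2} uses little about ranks. It needs
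the independence of the $\bs_j$, the exchangeability of their coordinates, the two
constraints $\one\trans\bs_j=0$ and $\|\bs_j\|^2=n$, and Lemma~\ref{lem:quad}.
Analyticity serves only to write the limit as a contour integral, since
Lemma~\ref{lem:clt} and (T4) give a CLT for every $f\in C_c^\infty(\mR)$.

Two intermediate statements of \citet{cw} are bypassed and not reproved. We locate
the extreme eigenvalues with probability tending to one, but without a rate. We
also do not prove convergence of the Stieltjes transform as a process on a contour.
The theorems require neither.

\section{Proof}\label{sec:proof}

\subsection{Proof sketch}

We state three lemmas and deduce the theorems from them in full. The lemmas are
proved in the following subsections.

Let $M_n(z)=\int(x-z)^{-1}dG_n(x)$ for $z\notin\mR$. Call a continuous, compactly
supported function $\omega$ on $\mC$ a \emph{weight} if
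$\omega(\bar z)=\overline{\omega(z)}$ and $|\omega(z)|\le C_k|\Im z|^k$ for every $k$.

\begin{lem}\label{lem:clt}
For every weight $\omega$ we have $\int\E|M_n|\,|\omega|\,d^2z=O(1)$ and
\[
\int M_n\omega\,d^2z\tod
N\Big(\int\mu\omega\,d^2z,\ \iint\sigma(z,w)\omega(z)\omega(w)\,d^2z\,d^2w\Big).
\]
\end{lem}

Put $S=S_{y_0}$. Take $U\supset S$ and a cutoff $\chi$ as in (T4), with $0\notin U$
unless $y_0=1$. Let $f$ be analytic on $U$ and real on $U\cap\mR$. Then
$\omega=f\bar\partial\chi/\pi$ is a weight, and (T4) with $\varphi=f\chi$ gives
$\int f\chi\,dG_n=\int M_n\omega\,d^2z$. Let $\Gamma$ be a contour around $S$ inside
the region where $\chi=1$. By Stokes' theorem on the exterior of $\Gamma$,
\[
\int\phi\,\omega\,d^2z=-\frac1{2\pi i}\oint_\Gamma f\phi\,dz
\qquad\text{for every $\phi$ analytic on $U\setminus S$.}
\]
Lemma~\ref{lem:clt} therefore gives
\begin{equation}\label{cut}
\int f\chi\,dG_n\tod N\Big(-\frac1{2\pi i}\oint_\Gamma f\mu\,dz,\
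-\frac1{4\pi^2}\oint_\Gamma\oint_\Gamma f(z)f(w)\sigma(z,w)\,dz\,dw\Big).
\end{equation}
By the first assertion of that lemma, we may replace $f$ on the left by analytic
functions $f_n$ that converge to $f$ uniformly on $U$. The case $f\equiv1$ of
\eqref{cut} will give the next lemma.

\begin{lem}\label{lem:edge}
Let $J\supset S$ be an open interval, with $0\notin J$ unless $y_0=1$. Put $N=n$ if
$y_0=1$, and $N=\min\{n-1,p\}$ otherwise. With probability tending to one, $N$
eigenvalues of $\bg_n$ lie in $J$ and the other $n-N$ are zero.
\end{lem}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By linearity and the Cram\'er--Wold device, it suffices to treat one function $f$.
Choose $U$ so small that $f$ is analytic on it, and choose $J$ inside
$\{\chi=1\}$. For large $n$, on the event of Lemma~\ref{lem:edge},
\begin{equation}\label{uncut}
\int f\,dG_n=\int f\chi\,dG_n+I(y_0<1)f(0).
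\end{equation}
Indeed, outside $J$ the measure $G_n$ can charge only the origin. If $y_0=1$, the
origin is in $J$. If $y_0>1$, the $n-p$ zero eigenvalues cancel the atom of
$nF_{n/p}$. If $y_0<1$, there is one zero eigenvalue and no atom. By
Remark~\ref{rem:h}, $\Gamma$ can be deformed into $\CC$. So \eqref{cut} and
\eqref{uncut} prove Theorem~\ref{thm1}.

For Theorem~\ref{thm2}, use \eqref{T} and apply the same argument to
$f_n(z)=f(y_nz)$, which converges to $f(yz)$ uniformly near $S$. If $y>1$, the
contour $\CC'$ also surrounds the origin, and the pole of $\mu$ there accounts for
the term $f(0)$.
\end{proof}

Theorem~\ref{thm3} follows from Theorem~\ref{thm2}, Slutsky's theorem and the last
lemma.

\begin{lem}\label{lem:shift}
For $f$ as in Theorem~\ref{thm2}, in probability,
\[
\widetilde T(f)-T(f)\to y\int(x-1)f'(x)\,dF_y(x)
=-\frac1{2\pi i}\oint_{\CC'}f(yz)\widetilde\mu(z)\,dz .
\]
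\end{lem}

\subsection{Proof of Lemma \ref{lem:clt}}

In this subsection $c=n/p$. The functions $s,\us,h,b$ have this parameter, and
$\mu_c,\sigma_c$ denote the right sides of \eqref{musigma}.

The variables $z,w$ range over a bounded subset of $\mC\setminus\mR$, and
$\eta=\min\{1,|\Im z|,|\Im w|\}$. We call $\xi$ \emph{tame} if
$|\xi|\le C\eta^{-C}$ surely, and we write $\xi=\cO(a_n)$ if
$\|\xi\|_2\le Ca_n\eta^{-C}$. Here $C$ may depend on the bounded set but not on $n$.
An estimate $\xi=\cO(a_n)$ is preserved by
\begin{itemize}
\item multiplication by a tame factor, and integration against a weight;
\item differentiation, if $\xi$ is analytic (use Cauchy's formula on the circle of
radius $|\Im z|/2$);
\item passage to $(\xi(z)-\xi(w))/(z-w)$, if $\xi$ is analytic (this is clear when
$|z-w|\ge|\Im z|/2$; otherwise average $\xi'$ over the segment).
\end{itemize}

\medskip\noindent\textbf{Step 1. An exact identity.}
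Let $s_n$ and $\us_n$ be the Stieltjes transforms of $F^{\bg_n}$ and
$F^{\brho_n/y_n}$. Then $\us_n=cs_n-(1-c)/z$ and $M_n=n(s_n-s)=p(\us_n-\us)$. Put
\[
\bQ=(\bg_n-z)^{-1},\quad \bQ_j=\Big(\bg_n-\frac1p\bs_j\bs_j\trans-z\Big)^{-1},\quad
q_j=\frac1p\bs_j\trans\bQ_j\bs_j,\quad \beta_j=\frac1{1+q_j}.
\]
The rank one formula $\bQ=\bQ_j-p^{-1}\beta_j\bQ_j\bs_j\bs_j\trans\bQ_j$ gives
\begin{equation}\label{rank1}
\frac1p\bs_j\trans\bQ\bs_j=1-\beta_j,\qquad \tr\bQ_j-\tr\bQ=\beta_jq_j'.
\end{equation}
Summing the first relation gives $p-\sum_j\beta_j=\tr(\bQ\bg_n)=n+nzs_n$, that is,
$\sum_j\beta_j=-pz\us_n$. Hence
\[
\sum_{j=1}^p\beta_j(q_j-cs_n)=p-(1+cs_n)\sum_{j=1}^p\beta_j
=p\big(z\us_n^2+(z+1-c)\us_n+1\big).
\]
By \eqref{mp} the last bracket factors as $(\us_n-\us)(z\us_n-1/\us)$, and
$-1/\us=z(1+cs)$ by \eqref{hb}. We obtain
\begin{equation}\label{key}
z(1+cs+\us_n)\,M_n=\sum_{j=1}^p\beta_j(q_j-cs_n).
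\end{equation}

Let $\E_1$ denote expectation over $\bs_1$ alone. Write $q=q_1$, $\beta=\beta_1$ and
\[
\bar s=\frac{\tr\bP\bQ_1}{n-1},\qquad \varepsilon=q-\E_1q=q-c\bar s,\qquad
\bar\beta=\frac1{1+c\bar s}.
\]
The functions $q,\bar s,s$ and their derivatives are tame. By \eqref{pos}, so are
$\beta,\bar\beta,b$. Applying Lemma~\ref{lem:quad} conditionally to $\bQ_1$ and
$\bQ_1^2$ gives
\begin{equation}\label{eps}
\|\varepsilon\|_4+\|\varepsilon'\|_4\le Cn^{-1/2}\eta^{-2}.
\end{equation}
Since $\bQ_1\one=-\one/z$, we have $(n-1)\bar s=\tr\bQ_1+1/z$. With \eqref{rank1}
this gives
\begin{equation}\label{sbar}
n(\bar s-s_n)=\beta q'+\bar s+1/z .
\end{equation}
Thus $p(q-cs_n)=p\varepsilon+\beta q'+\bar s+1/z$. If $\Phi$ is a bounded symmetric
function of $\bs_1,\dots,\bs_p$, then \eqref{key} yields
\begin{equation}\label{loop}
\E\big[z(1+cs+\us_n)M_n\Phi\big]
=p\,\E[\beta\varepsilon\Phi]+\E\big[\big(\beta^2q'+\beta(\bar s+1/z)\big)\Phi\big].
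\end{equation}

\medskip\noindent\textbf{Step 2. A priori bounds.}
We first show that, uniformly over nonrandom real symmetric $\bA$,
\begin{equation}\label{var}
\tr\bA\bQ-\E\tr\bA\bQ=\cO(n^{-1/2}\|\bA\|_F).
\end{equation}
We have $\tr\bA\bQ=\tr\bA\bQ_1-\beta t$, where
$t=p^{-1}\bs_1\trans\bQ_1\bA\bQ_1\bs_1$. The variable $\tr\bA\bQ_1-\bar\beta\E_1t$
does not depend on $\bs_1$, and it differs from $\tr\bA\bQ$ by
\[
\beta t-\bar\beta\E_1t=\beta(t-\E_1t)-\beta\bar\beta\varepsilon\,\E_1t
=\cO(n^{-1}\|\bA\|_F).
\]
Here we used Lemma~\ref{lem:quad} for $t-\E_1t$, together with \eqref{eps} and
$|\E_1t|\le C\eta^{-2}n^{-1/2}\|\bA\|_F$. The same holds for every $\bs_j$, so (T1)
proves \eqref{var}. The argument applies equally with $\bQ_1$ in place of $\bQ$.

Taking $\bA=\bI_n$ gives $M_n-\E M_n=\cO(1)$. Now take $\Phi=1$ in \eqref{loop}. The
right side is $\cO(1)$, because $\E_1\varepsilon=0$ implies
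\[
\E[\beta\varepsilon]=\E[(\beta-\bar\beta)\varepsilon]
=-\E[\beta\bar\beta\varepsilon^2]=\cO(n^{-1}).
\]
The left side equals
\[
z(1+cs+\E\us_n)\,\E M_n+\frac zp\,\E(M_n-\E M_n)^2 ,
\]
and by \eqref{pos} the coefficient of $\E M_n$ has modulus at least $|\Im z|$.
Therefore $\E M_n=\cO(1)$. In view of \eqref{sbar},
\begin{equation}\label{apriori}
M_n=\cO(1),\qquad \bar s=s+\cO(n^{-1}).
\end{equation}
This proves the first assertion of the lemma.

\medskip\noindent\textbf{Step 3. The effect of one column.}
Put $\zeta=b\varepsilon$. By \eqref{apriori}, $q=cs+\varepsilon+\cO(n^{-1})$ and
$q'=cs'+\varepsilon'+\cO(n^{-1})$. By \eqref{eps}, both $\varepsilon^2$ and
$\varepsilon\varepsilon'$ are $\cO(n^{-1})$. Using
$\beta=b-b^2(q-cs)+\beta b^2(q-cs)^2$ and $b'=-cb^2s'$, we get
\begin{equation}\label{expand}
\beta=b(1-\zeta)+\cO(n^{-1}),\qquad \beta q'=cbs'+\zeta'+\cO(n^{-1}).
\end{equation}

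Next we find the conditional covariance of $\zeta$. In the notation of
Lemma~\ref{lem:quad},
\[
p\,\E_1[\varepsilon(z)\varepsilon(w)]
=\frac{2\alpha_n}p\tr\mathring\bQ_1(z)\mathring\bQ_1(w)
+\frac{\gamma_n}p\sum_{i=1}^n\mathring\bQ_1(z)_{ii}\,\mathring\bQ_1(w)_{ii}.
\]
The diagonal entries of $\mathring\bQ_1$ are exchangeable and sum to zero, so they
have mean zero. They are tame, and the $i$th equals $\tr\mathring\bA\bQ_1$ for
$\bA=\be_i\be_i\trans$. By \eqref{var} each is $\cO(n^{-1/2})$, and hence so is the
last term of the display. For the first term, $\bP$ commutes with $\bQ_1$, so
$\mathring\bQ_1=\bP(\bQ_1-\bar s)$. The resolvent identity gives
\[
\frac1{n-1}\tr\mathring\bQ_1(z)\mathring\bQ_1(w)
=\frac{\bar s(z)-\bar s(w)}{z-w}-\bar s(z)\bar s(w).
\]
By \eqref{apriori} we may replace $\bar s$ by $s$ at a cost of $\cO(n^{-1})$. Then
\eqref{hb} and \eqref{dd} give
\begin{equation}\label{cov}
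p\,\E_1[\zeta(z)\zeta(w)]=k(z,w)+\cO(n^{-1/2}),\qquad
k(z,w)=\frac{2ch(z)h(w)}{1-ch(z)h(w)}-2ch(z)h(w).
\end{equation}
The function $k$ is tame, by the first expression in \eqref{dd}.

\medskip\noindent\textbf{Step 4. The characteristic function.}
Let $Y=\int M_n\omega\,d^2w$ and $\psi_n(\tau)=\E e^{i\tau Y}$. All estimates below
are uniform for $\tau$ in a bounded interval. Put
\[
Y_1=\int(\tr\bQ_1-ns-cbs')\,\omega\,d^2w,\qquad \xi=\int\zeta'\omega\,d^2w .
\]
The variables $Y,Y_1,\xi$ are real, by the symmetry of $\omega$, and $Y_1$ does not
depend on $\bs_1$. By \eqref{rank1} and \eqref{expand}, $Y=Y_1-\xi+\cO(n^{-1})$. By
\eqref{eps}, $\|\xi\|_4=O(n^{-1/2})$. Taylor's formula and \eqref{expand} now give
\[
\beta e^{i\tau Y}=b\,e^{i\tau Y_1}(1-\zeta-i\tau\xi)+\cO(n^{-1}).
\]
Multiply by $p\varepsilon$ and take expectations. The error contributes
$\cO(n^{-1/2})$, by the Cauchy--Schwarz inequality. In the main term, integrate over
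$\bs_1$ first, using $\E_1\zeta=0$, the estimate \eqref{cov} and its derivative in
$w$. Since $\E e^{i\tau Y_1}=\psi_n(\tau)+O(n^{-1/2})$, we obtain
\[
p\,\E[\beta\varepsilon e^{i\tau Y}]
=-\Big(k(z,z)+i\tau\int\partial_wk(z,w)\,\omega(w)\,d^2w\Big)\psi_n(\tau)+\cO(n^{-1/2}).
\]

Now take $\Phi=e^{i\tau Y}$ in \eqref{loop}, and put $\kappa=z(1+cs+\us)$. The left
side is $\kappa\,\E[M_n\Phi]+\frac zp\E[M_n^2\Phi]$, and its second term is
$\cO(n^{-1})$ by \eqref{apriori}. In the last term of \eqref{loop} we may replace
$\beta,q',\bar s$ by $b,cs',s$ at a cost of $\cO(n^{-1/2})$. Thus
\begin{equation}\label{stein}
\kappa\,\E[M_ne^{i\tau Y}]
=\Big(cb^2s'+b\big(s+\tfrac1z\big)-k(z,z)
-i\tau\int\partial_wk\,\omega\,d^2w\Big)\psi_n(\tau)+\cO(n^{-1/2}).
\end{equation}
By \eqref{hb} and \eqref{dd},
\[
\kappa=ch-\frac1h=-\frac h{h'},\qquad cb^2s'=\frac{ch^2}{1-ch^2},\qquad
b\Big(s+\frac1z\Big)=-\frac{h^2}{1-h}.
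\]
Comparing with \eqref{musigma}, we find
\[
cb^2s'+b\Big(s+\frac1z\Big)-k(z,z)=\kappa(z)\mu_c(z),\qquad
-\partial_wk(z,w)=\kappa(z)\sigma_c(z,w).
\]
By \eqref{pos}, $1/\kappa$ is tame, and therefore so are $\mu_c$ and $\sigma_c$.
Multiply \eqref{stein} by $i\omega(z)/\kappa(z)$ and integrate over $z$. The result is
\[
\psi_n'(\tau)=(im_n-\tau v_n)\psi_n(\tau)+O(n^{-1/2}),
\]
where $m_n=\int\mu_c\omega\,d^2z$ and
$v_n=\iint\sigma_c(z,w)\omega(z)\omega(w)\,d^2z\,d^2w$. As $c\to y_0$, dominated
convergence shows that $m_n$ and $v_n$ tend to the mean and the variance in the
lemma. The function $\psi_n(\tau)e^{-i\tau m_n+\tau^2v_n/2}$ equals $1$ at $\tau=0$
and has derivative $O(n^{-1/2})$. Hence
\[
\psi_n(\tau)=e^{i\tau m_n-\tau^2v_n/2}+O(n^{-1/2}),
\]
and L\'evy's continuity theorem completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:edge}}

Use \eqref{cut} with $f\equiv1$ and $U\cap\mR\subset J$. By Remark~\ref{rem:h} and
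the residue theorem outside $\Gamma$, the limit has mean $-I(y_0<1)$ and variance
zero. For large $n$, the centering $n\int\chi\,dF_{n/p}$ equals $n$ if $y_0\le1$ and
$p$ if $y_0>1$. In all cases, therefore,
\[
\sum_{i=1}^n\chi(\lambda_i(\bg_n))=N+o_P(1).
\]
On the real line $0\le\chi\le1$, and $\chi$ vanishes outside $J$. So at least $N$
eigenvalues lie in $J$, with probability tending to one. If $y_0=1$, these are all
the eigenvalues. Otherwise they are nonzero. Since $\bg_n\one=0$ and $\bg_n$ is a
sum of $p$ rank one matrices, its rank is at most $N$, so the remaining eigenvalues
vanish. \qed

\subsection{Proof of Lemma \ref{lem:shift}}

Let $\bR=\bK_n-\frac23\brho_n-\frac13\bI_p$. Its diagonal is zero, so
$\E\|\bR\|_F^2=O(1)$ by Lemma~\ref{lem:daniels}. Identity \eqref{hoeff} can be
rewritten as
\[
\tbrho_n=\brho_n+\frac{\brho_n-\bI_p}{n-2}-\frac{3\bR}{n-2}.
\]
Let $\lambda_i$ and $\widetilde\lambda_i$ be the ordered eigenvalues of $\brho_n$ and
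$\tbrho_n$. By (T3) and the Cauchy--Schwarz inequality,
\[
\sum_{i=1}^p\Big|\widetilde\lambda_i-\lambda_i-\frac{\lambda_i-1}{n-2}\Big|
\le\frac{3\sqrt p\,\|\bR\|_F}{n-2}=O_P(n^{-1/2}).
\]
By Lemma~\ref{lem:edge}, with probability tending to one all the $\lambda_i$ lie in
any given neighborhood of \eqref{supp2}. The last display shows that the same is
true of the $\widetilde\lambda_i$. Taylor's formula gives
\[
\widetilde T(f)-T(f)=\frac1{n-2}\sum_{i=1}^p(\lambda_i-1)f'(\lambda_i)+o_P(1)
=y\int(x-1)f'(x)\,dF_y(x)+o_P(1),
\]
where the second equality uses Theorem~\ref{thm2} for the function $(x-1)f'(x)$.

It remains to identify this limit. Put $g(z)=f(yz)$, and take $\us$ and $h$ with
parameter $y_0$. By Cauchy's formula and integration by parts, the limit equals
\[
\int(yx-1)g'(x)\,d\underline F_{y_0}(x)
=-\frac1{2\pi i}\oint_{\CC'}(yz-1)g'\us\,dz
=\frac1{2\pi i}\oint_{\CC'}g\,\big((yz-1)\us\big)'dz .
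\]
By \eqref{hb}, $yz\us=h-y$. Hence
$((yz-1)\us)'=h'-\us'=-h'\us(2+\us)=-\widetilde\mu$. \qed

\appendix
\section{Auxiliary lemmas}

Let $\bs=(s_1,\dots,s_n)\trans$ be distributed as $\bs_1$. For a complex symmetric
matrix $\bA$, put
\[
\mathring\bA=\bP\bA\bP-\frac{\tr\bP\bA}{n-1}\,\bP .
\]
The map $\bA\mapsto\mathring\bA$ is the orthogonal projection onto the traceless
symmetric matrices that annihilate $\one$. Thus $\|\mathring\bA\|_F\le\|\bA\|_F$, and
clearly $\|\mathring\bA\|\le2\|\bA\|$. Since $\bP\bs=\bs$ and $\|\bs\|^2=n$,
\[
\bs\trans\bA\bs-\E\,\bs\trans\bA\bs=\bs\trans\mathring\bA\bs .
\]

\begin{lem}\label{lem:quad}
There are numbers $\alpha_n=1+O(n^{-1})$ and $\gamma_n=O(1)$ such that, for all
nonrandom complex symmetric $\bA$ and $\bB$,
\begin{equation}\label{quadcov}
\E\big[(\bs\trans\mathring\bA\bs)(\bs\trans\mathring\bB\bs)\big]
=2\alpha_n\tr\mathring\bA\mathring\bB+\gamma_n\sum_i\mathring\bA_{ii}\mathring\bB_{ii}.
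\end{equation}
Moreover, $\|\bs\trans\mathring\bA\bs\|_2\le C\|\bA\|_F$ and
$\|\bs\trans\mathring\bA\bs\|_4\le C\sqrt n\,\|\bA\|$.
\end{lem}

\begin{proof}
The moment $\E s_is_js_ks_l$ is symmetric in its four indices and depends only on
which of them coincide. By inclusion--exclusion it is a symmetric linear
combination of products of Kronecker symbols. So it has the form
\[
\alpha_n(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})
+\gamma_n\delta_{ij}\delta_{jk}\delta_{kl}
+(\text{terms each of which omits an index}).
\]
If $\bA\one=\bB\one=0$, the terms that omit an index vanish when summed against
$\bA_{ij}\bB_{kl}$. For such matrices,
\[
\E\big[(\bs\trans\bA\bs)(\bs\trans\bB\bs)\big]
=\alpha_n(\tr\bA\tr\bB+2\tr\bA\bB)+\gamma_n\sum_i\bA_{ii}\bB_{ii},
\]
and \eqref{quadcov} is the traceless case. The choices $\bA=\bB=\bP$ and
$\bA=\bB=(\be_1-\be_2)(\be_1-\be_2)\trans$ give
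\[
n^2=\alpha_n(n^2-1)+\gamma_n\frac{(n-1)^2}n,\qquad
12\alpha_n+2\gamma_n=\E(s_1-s_2)^4=O(1),
\]
since $|s_i|\le\sqrt3$. Solving these two equations gives $\alpha_n=1+O(n^{-1})$ and
$\gamma_n=O(1)$. The $L^2$ bound is \eqref{quadcov} with $\bB$ the complex conjugate
of $\bA$.

For the $L^4$ bound, realize $\bs$ through the ranks $r_i$ of i.i.d.\ uniform
variables $U_1,\dots,U_n$ on $[0,1]$, and put $u_i=\sqrt{12}\,(U_i-\frac12)$. Given
$U_i$, the variable $r_i-1$ is binomial with parameters $n-1$ and $U_i$. Hence
$\E(s_i-u_i)^4\le Cn^{-2}$, and
\[
\E\|\bs-\bu\|^4\le n\sum_i\E(s_i-u_i)^4\le C .
\]
Now write
$\bs\trans\mathring\bA\bs=\bu\trans\mathring\bA\bu+(\bs-\bu)\trans\mathring\bA(\bs+\bu)$.
Both terms have $L^4$ norm at most $C\sqrt n\,\|\bA\|$. For the first, this follows
from (T2) and $\tr\mathring\bA=0$. For the second, it follows from
$\|\bs+\bu\|\le C\sqrt n$.
\end{proof}

\begin{lem}[\citealp{dan}]\label{lem:daniels}
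Let $K$ and $\rho$ be the $(1,2)$ entries of $\bK_n$ and $\brho_n$. Then
\[
\E\Big(K-\frac23\rho\Big)^2=\frac2{9n(n-1)}.
\]
\end{lem}

\begin{proof}
Let $a_{ij}=\sign(X_{i1}-X_{j1})$ for $i\ne j$, and let $\bs=\bs_1$. We have
$a_{12}^2=1$, $\E a_{12}a_{13}=1/3$ and $\E a_{12}a_{34}=0$. Since
$r_{l1}-\frac{n+1}2=\frac12\sum_{m\ne l}a_{lm}$, it follows that
\[
\E a_{ij}s_l=\Big(\frac{n+1}{3(n-1)}\Big)^{1/2}(\delta_{il}-\delta_{jl}).
\]
The two features are independent and have the same rank distribution, so
\[
\E K^2=\frac{2+4(n-2)/9}{n(n-1)},\qquad \E K\rho=\frac{2(n+1)}{3n(n-1)},\qquad
\E\rho^2=\frac1{n-1}.
\]
Expanding the square gives the result.
\end{proof}

\end{document}
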